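\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\bp}{bp}
\DeclareMathOperator{\cp}{cp}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}

\title{Regarding exact biclique coverings and\\ complementary clique partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\bp_k(G)$ for the least size of a collection of bicliques of $G$ that contains each edge exactly $k$ times, and $\cp(G)$ for the least number of cliques that partition the edges of $G$. We prove the 1993 conjecture of de Caen, Gregory and Pritikin that $\bp_k(K_n)=n-1$ for every $k$ and all large $n$, and we show that $n\geq 10^6k^2$ is large enough. The conjecture was previously known for $k\leq 18$, and up to a factor $1+o(1)$ for each fixed $k$. We also raise the lower bound on the maximum of $\cp(G)+\cp(\overline G)$ over $n$-vertex graphs from $(\frac{23}{82}+o(1))n^2$ to $(\frac27+o(1))n^2$.
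\end{abstract}

\section{Introduction}

A \emph{biclique} of a graph $G$ is a complete bipartite subgraph. A \emph{$k$-biclique cover} of $G$ is a collection of bicliques, with repetition allowed, in which every edge of $G$ appears exactly $k$ times. The size of a smallest one is denoted $\bp_k(G)$. A \emph{clique partition} of $G$ is a collection of complete subgraphs in which every edge appears exactly once, and the size of a smallest one is denoted $\cp(G)$. Rohatgi, Urschel and Wellens \cite{RUW} made progress on an old problem about each of these parameters. Here we solve the biclique problem and improve their lower bound for the clique problem.

\subsection[]{Biclique coverings of $K_n$}

The Graham--Pollak theorem \cite{GP} states that $\bp_1(K_n)=n-1$. Its proof does not depend on the multiplicity, so that
\begin{equation}\label{eq:lower}
\bp_k(K_n)\geq n-1\qquad\text{for all }k\geq1.
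\end{equation}
Repeating a partition $k$ times uses $k(n-1)$ bicliques. Nevertheless, de Caen, Gregory and Pritikin predicted in 1993 that the extra multiplicity eventually costs nothing.

\begin{conjecture}[de Caen et al.~\cite{DGP}]\label{conj}
For each $k\geq1$ there is an $n_0(k)$ such that $\bp_k(K_n)=n-1$ whenever $n\geq n_0(k)$.
\end{conjecture}

They verified this for $k\leq18$ by means of particular designs (see also \cite{CT,BV}). Gregory and Vander Meulen \cite{GV} used Hadamard and conference matrices to study the opposite range $n\leq2k$. For arbitrary fixed $k$ and large $n$, the best bound we are aware of is that of Rohatgi, Urschel and Wellens \cite{RUW}:
\[
\bp_k(K_n)\leq n+2kn^{3/4}+k\sqrt n .
\]
In Section \ref{sec:bp} we prove Conjecture \ref{conj}, with a threshold that is quadratic in $k$.

\begin{thm}\label{thm:main}
For all integers $k\geq1$ and $n\geq10^6k^2$,
\[
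\bp_k(K_n)=n-1.
\]
\end{thm}

From \cite{RUW} we borrow the idea of first covering every edge nearly $k$ times with few bicliques, and then padding with one star per vertex. The stars alone use up the budget in (\ref{eq:lower}), so the difficulty is to avoid paying for the first stage. We do this by doubling every vertex. The two copies of a vertex share one padding biclique, and they are separated from each other by bicliques taken from a weighing matrix. The first-stage bicliques can be merged into the latter at no cost.

\subsection[]{Clique partitions of complementary graphs}

Let $\mathcal G_n$ be the set of graphs on $n$ vertices. De Caen, Erd\H{o}s, Pullman and Wormald \cite{DEPW} found graphs in $\mathcal G_n$ with $\cp(G)+\cp(\overline G)\geq(\frac7{25}+o(1))n^2$. Rohatgi, Urschel and Wellens \cite{RUW} showed that this constant is not optimal, and obtained the bounds
\begin{equation}\label{eq:cp}
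\Big(\frac{23}{82}+o(1)\Big)n^2\leq\max_{G\in\mathcal G_n}\big(\cp(G)+\cp(\overline G)\big)\leq(0.3186+o(1))n^2 .
\end{equation}
In Section \ref{sec:cp} we replace $\frac{23}{82}=0.2804\ldots$ by $\frac27=0.2857\ldots$.

\begin{thm}\label{thm:cp}
If $28$ divides $n$, then some self-complementary graph $G\in\mathcal G_n$ has $\cp(G)\geq\frac17n(n+2)$. Consequently, for all $n$,
\[
\max_{G\in\mathcal G_n}\big(\cp(G)+\cp(\overline G)\big)\geq\frac27n^2-O(n).
\]
\end{thm}

We do not improve the upper bound in (\ref{eq:cp}). Remark \ref{rem:table} gives some evidence that $\frac27$ is the correct constant.

\section[]{An optimal $k$-biclique covering of $K_n$}\label{sec:bp}

We write a biclique as an ordered pair $(A,B)$ of disjoint vertex sets, its first and second \emph{sides}. It \emph{covers} the pairs with one vertex in each side. We allow a side to be empty, in which case the biclique covers nothing and may be discarded. To \emph{blow up} a collection of bicliques is to replace the vertices by pairwise disjoint sets. Pairs inside one of these sets are then uncovered, and all other pairs inherit their multiplicity. We begin with a standard observation.

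\begin{fact}\label{fact:sum}
For each $k\geq1$, the set $\Sigma_k=\{m\geq1:\bp_k(K_{m+1})=m\}$ is closed under addition.
\end{fact}

\begin{proof}
Let $a,b\in\Sigma_k$. In an optimal cover of $K_{a+1}$, blow up one vertex to a set of size $b+1$, and add an optimal cover of the complete graph on this set. This gives a $k$-biclique cover of $K_{a+b+1}$ of size $a+b$, which is optimal by (\ref{eq:lower}).
\end{proof}

It therefore suffices to find an interval of integers $[m_0,2m_0]$ inside $\Sigma_k$.

\subsection{Weighing matrices}

\begin{definition}
A \emph{weighing matrix} of order $N$ and weight $k$ is an $N\times N$ matrix $W$ with entries in $\{0,1,-1\}$ such that $WW^T=kI$. For distinct rows $u,v$, let $h(u,v)$ be the number of columns $z$ with $W_{uz}W_{vz}=-1$.
\end{definition}

Every row has $k$ nonzero entries. By orthogonality, $h(u,v)$ is also the number of columns with $W_{uz}W_{vz}=1$, and so $h(u,v)\leq\lfloor k/2\rfloor$.

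Geramita, Pullman and Wallis \cite{GPW} showed that all weights occur when the order is a power of two. Since we also need to control $h$, we prove the following version in the Appendix. For distinct $u,v\in\{0,1\}^t$, let $j(u,v)$ be the first position in which they differ.

\begin{lem}\label{lem:weighing}
For all integers $t\geq0$ and $0\leq k<2^t$, there is a weighing matrix of weight $k$, with rows and columns indexed by $\{0,1\}^t$, such that $h(u,v)=h_{j(u,v)}$ for some integers $h_1\leq h_2\leq\dots\leq h_t$.
\end{lem}

This already gives a covering of linear size for every multiplicity.

\begin{lem}\label{lem:crude}
If $M$ is a power of two and $\mu\geq0$, then $\bp_\mu(K_M)\leq5M+4\mu$.
\end{lem}

\begin{proof}
Let $m=\lfloor\mu/2\rfloor$, and let $L$ be the least power of two with $L\geq M$ and $L>m$. Then $L\leq\max(M,2m)\leq M+\mu$. Take a weighing matrix of order $L$ and weight $m$, and regard its rows as vertices. A column divides the rows into sets $X,Y,Z$ with entries $1,-1,0$ respectively. For each column, take the four bicliques
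\[
(X\cup Z,\,Y),\qquad(X,\,Y\cup Z),\qquad(X,Y),\qquad(X,Y).
\]
They cover a pair of rows four times if the two entries have product $-1$, once if exactly one entry is zero, and otherwise not at all. So in total the pair $uv$ is covered $4h(u,v)+2(m-2h(u,v))=2m$ times. Keep only $M$ vertices, and if $\mu$ is odd, add a partition of $K_M$ into $M-1$ stars. At most $4L+M$ bicliques are used.
\end{proof}

From here until the end of the proof of Theorem \ref{thm:N}, we fix $k\geq3$, a power of two $N=2^t$ with
\[
N>k\qquad\text{and}\qquad N\geq64,
\]
and a matrix $W$ of order $N$ and weight $k$ as in Lemma \ref{lem:weighing}. The function $h$ now always refers to $W$.

\begin{lem}\label{lem:inside}
There is a collection of at most $14N$ bicliques on $\{0,1\}^t$ that covers each pair $uv$ exactly $k-2-h(u,v)$ times.
\end{lem}

\begin{proof}
Put $w_j=k-2-h_j$ for $1\leq j\leq t$, and $w_{t+1}=0$. Since $k\geq3$, we have $w_t\geq\lceil k/2\rceil-2\geq0$. Hence $\mu_j:=w_j-w_{j+1}\geq0$ for all $1\le j\leq t$. For each $j$, take the $\mu_j$-biclique cover of the complete graph on $\{0,1\}^j$ given by Lemma \ref{lem:crude}, and blow up each string to the set of its extensions in $\{0,1\}^t$. A pair with $j(u,v)=i$ is covered $\sum_{j\geq i}\mu_j=w_i$ times. The number of bicliques is at most
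\[
\sum_{j=1}^t(5\cdot2^j+4\mu_j)\leq10N+4w_1\leq14N.\qedhere
\]
\end{proof}

\subsection{An approximate covering}

\begin{definition}
A \emph{block} is a copy of $\{0,1\}^t$, and its elements are called \emph{nodes}. Each node thus indexes a row of $W$, and $h(u,v)$ is defined for distinct nodes of one block. For nodes in different blocks we set $h(u,v)=0$. A \emph{layer} is a collection of at most $N$ pairwise vertex-disjoint bicliques.
\end{definition}

We will see below that each block can absorb one layer. The point of the next lemma is that for $\ell=64$ it uses far fewer layers than blocks.

\begin{lem}\label{lem:approx}
Let $\ell\in\{1,64\}$, and let $U$ be a disjoint union of $16\ell N$ blocks. There are at most $317N$ layers on $U$ such that, if $c(u,v)$ is the total number of their bicliques covering $uv$, then
\[
c(u,v)+h(u,v)\in\{k-2,k-1\}
\]
for all distinct $u,v\in U$. If $\ell=1$, the value is always $k-2$.
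\end{lem}

\begin{proof}
Let $\F$ be the field of order $16N$, which is a power of two. Choose $\Lambda\subseteq\F$ of size $\ell$, and index the blocks by the points $(x,y)\in\Lambda\times\F$. Note that $\ell\leq N$. We use three families of bicliques.

First, take a $(k-2)$-biclique cover of the complete graph on $\Lambda$, and blow up each $x$ to the union of the blocks in $\{x\}\times\F$. By Lemma \ref{lem:crude} this needs at most $5\ell+4k\leq9N$ bicliques, and we make each of them a layer.

Second, take a $(k-2)$-biclique cover of the complete graph on $\F$ with at most $80N+4k\leq84N$ bicliques. For each $x\in\Lambda$, include a copy of it in which $y$ is blown up to the block $(x,y)$. The $\ell$ copies of any one biclique form a layer. At this point, pairs in different blocks are covered exactly $k-2$ times, and pairs inside a block are uncovered.

Third, index the bicliques of Lemma \ref{lem:inside} as $(A_s,B_s)$, where $s$ runs over a set $S\subseteq\F$ of size at most $14N$. For $s\in S$ and $b\in\F$, consider the blocks on the line $y=sx+b$. Form the biclique whose first side is the union of their copies of $A_s$, and whose second side is the union of their copies of $B_s$. For fixed $s$ these $16N$ bicliques are vertex-disjoint, so they can be divided into $16$ layers. Each block is on exactly one line of each slope, so a pair $uv$ inside a block is covered $k-2-h(u,v)$ times. Two different blocks are on at most one common line $y=sx+b$, and on none if $\ell=1$. So a pair in different blocks is covered at most once by this family, and not at all if $\ell=1$.

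The number of layers is at most $9N+84N+16\cdot14N=317N$.
\end{proof}

\subsection{Absorbing the extra bicliques}

The following lemma turns an approximate covering into an optimal one.

\begin{lem}\label{lem:absorb}
Let $U$ be a disjoint union of blocks. Suppose that each block $P$ is assigned a possibly empty layer $\cL_P$ on $U\setminus P$, and let $c(u,v)$ be the total number of bicliques in these layers that cover $uv$. Call a pair of distinct nodes \emph{tight} if $c(u,v)+h(u,v)=k-2$. Assume that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $c(u,v)+h(u,v)\in\{k-2,k-1\}$ for all distinct $u,v\in U$;
\item if $v\in P$ and the node $u$ lies in a biclique of $\cL_P$, then $uv$ is tight;
\item there are $14k$ \emph{reserved} blocks $P$, each with $\cL_P$ empty and with $uv$ tight for all $v\in P$ and $u\in U\setminus P$.
\end{enumerate}
Call a block \emph{idle} if it is not reserved and its layer is empty. If $a,b\geq0$ are integers and there are at least $a+b$ idle blocks, then
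\[
2|U|+7-2Na-(2N-1)b\in\Sigma_k .
\]
\end{lem}

\begin{proof}
Let $R=\{q\}\cup\{p_i:i\in\Z/7\Z\}$ be a set of eight new vertices, and give each node $u$ two copies $u^+=u^{+1}$ and $u^-=u^{-1}$. For $A\subseteq U\cup R$, let $\widehat A$ be obtained from $A$ by replacing every node with its two copies. We first cover the complete graph on $\widehat U\cup R$, which has $2|U|+8$ vertices. We will use one biclique $C_{P,z}$ for each block $P$ and column $z$ of $W$, seven bicliques $T_i$, and one biclique $D_u$ for each node $u$. This makes $2|U|+7$ in all.

\medskip
\textbf{Step 1: layers for the reserved blocks.} The fourteen bicliques
\[
E_i=(\{p_{i+3}\},\{p_i\}),\qquad F_i=(\{p_i\},\{q,p_{i+1},p_{i+2}\})\qquad(i\in\Z/7\Z)
\]
cover each pair in $R$ exactly once. Take $k$ copies of each, and assign one of these $14k$ bicliques to each reserved block. Every such biclique $(X,Y)$ satisfies the following identity of functions on $R$:
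\begin{equation}\label{eq:balance}
\one_Y+\sum_{p_i\in X}\one_{\{q,p_i\}}=\one_X+\sum_{p_i\in Y}\one_{\{q,p_i\}}.
\end{equation}
Indeed, both sides equal $\one_{\{q,p_s,p_{s+3}\}}$ for $E_s$, and both equal $2\cdot\one_{\{q\}}+\one_{\{p_s,p_{s+1},p_{s+2}\}}$ for $F_s$.

Fix a column $z_0$ of $W$. If the node $u$ lies in a reserved block and $W_{uz_0}\neq0$, let $e_u$ be the function (\ref{eq:balance}) for the biclique assigned to that block. For all other nodes let $e_u=0$.

We now add nodes to the first sides of the $14k$ bicliques. For $u\in U$ and $x\in R$, let $c(u,x)$ be the number of these bicliques that cover $ux$. Our aim is to achieve
\begin{equation}\label{eq:root}
c(u,x)+e_u(x)\in\{k-1,k\}\qquad\text{for all }u\in U,\ x\in R,
\end{equation}
without adding any node to the biclique of its own block. Consider a node $u$. If its block is reserved, let $s$ be such that the block was assigned $E_s$ or $F_s$, and otherwise let $s=0$. Then $e_u(q)\leq2$, each $e_u(p_i)$ is at most $1$, and $e_u(p_{s+4})=e_u(p_{s+5})=0$. Add $u$ to $k-e_u(q)$ copies of $F_{s+3}$, whose second side is $\{q,p_{s+4},p_{s+5}\}$. No copy of $F_{s+3}$ belongs to the block of $u$. Now $c(u,x)+e_u(x)\leq k$ for every $x\in R$, with equality for $x=q$. For each $i$ with $c(u,p_i)+e_u(p_i)<k-1$, add $u$ to enough copies of $E_i$ to raise this sum to $k-1$. At most $k-1$ of the $k$ copies are needed, so we can avoid the biclique of the block of $u$. This gives (\ref{eq:root}).

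For each reserved block $P$, let $\cL_P$ now consist of its enlarged biclique, which is disjoint from $P$. Nodes were added only to first sides, so $c(u,v)$ has not changed for $u,v\in U$. Thus (a) still holds, and (b) still holds because of (c).

\medskip
\textbf{Step 2: the bicliques $C_{P,z}$ and $T_i$.} For each block $P$, pad $\cL_P$ to size $N$ with copies of $(\emptyset,\emptyset)$, and index its members by the columns of $W$ as $(A_{P,z},B_{P,z})$. If $P$ is reserved, its one nonempty member receives the index $z_0$. Define
\[
C_{P,z}=\Big(\widehat{A_{P,z}}\cup\{v^{W_{vz}}:v\in P,\ W_{vz}\neq0\},\ \ 
\widehat{B_{P,z}}\cup\{v^{-W_{vz}}:v\in P,\ W_{vz}\neq0\}\Big).
\]
The sides are disjoint because $\cL_P$ avoids $P$. We say that $C_{P,z}$ \emph{splits} the nodes $v\in P$ with $W_{vz}\neq0$. The two copies of any other node are either on the same side of $C_{P,z}$ or both absent from it.

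The biclique $T_i$ has first side $\{q,p_i\}$. Its second side consists of those $v^\sigma$ for which $v$ lies in a reserved block $P$, and $v^\sigma$ and $p_i$ lie on the same side of $C_{P,z_0}$.

We count how often each pair is covered by the $C_{P,z}$ and the $T_i$. Note that the $T_i$ only cover pairs with exactly one vertex in $R$.
\begin{itemize}
\item A pair in $R$ is covered $k$ times, by the choice of the $E_i$ and $F_i$.

\item A pair $u^+u^-$ is covered $k$ times, once for each nonzero entry in row $u$ of $W$.

\item A pair $u^\sigma x$ with $x\in R$ is covered $c(u,x)+e_u(x)$ times. To see this, let $P$ be the block of $u$. The bicliques $C_{Q,z}$ with $Q\neq P$ contribute $c(u,x)$. There is no other contribution unless $P$ is reserved and $W_{uz_0}\neq0$. In that case, let $(X,Y)$ be the biclique on $R$ assigned to $P$. If $u^\sigma$ is on the first side of $C_{P,z_0}$, then $C_{P,z_0}$ and the $T_i$ together contribute the left side of (\ref{eq:balance}), evaluated at $x$. If it is on the second side, they contribute the right side. Both values equal $e_u(x)$.

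\item A pair $u^\sigma v^\tau$ with $u\neq v$ is covered
\begin{equation}\label{eq:count}
c(u,v)+h(u,v)+f(u,v^\tau)+f(v,u^\sigma)
\end{equation}
times, where $f(u,v^\tau)$ is the number of $C_{P,z}$ that contain both copies of $u$ on one side, split $v$, and have $v^\tau$ on the other side. Indeed, the bicliques that split neither node contribute $c(u,v)$, and those that split exactly one contribute the last two terms. A biclique $C_{P,z}$ that splits both has $u,v\in P$, and it covers $u^\sigma v^\tau$ exactly when $W_{uz}W_{vz}=-\sigma\tau$. This holds for $h(u,v)$ columns, whatever the signs $\sigma$ and $\tau$.
\end{itemize}
If $v\in P$, then any biclique counted by $f(u,v^\tau)$ comes from a member of $\cL_P$ that contains $u$. The members of $\cL_P$ are vertex-disjoint, so $f(u,v^\tau)\in\{0,1\}$. Moreover, by (b), $f(u,v^\tau)=0$ unless $uv$ is tight.

\medskip
\textbf{Step 3: padding.} Order the nodes arbitrarily. The biclique $D_u$ has first side $\{u^+,u^-\}$, and its second side consists of
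\begin{itemize}
\item all $x\in R$ with $c(u,x)+e_u(x)=k-1$;
\item all $v^\tau$ such that $uv$ is tight and $f(u,v^\tau)=0$;
\item all $v^\tau$ such that $u<v$ and $uv$ is not tight.
\end{itemize}
These bicliques cover no pair in $R$ and no pair $u^+u^-$. By (\ref{eq:root}), they bring every pair $u^\sigma x$ up to $k$. If $uv$ is tight, they add $(1-f(u,v^\tau))+(1-f(v,u^\sigma))$ to (\ref{eq:count}), for a total of $k$. If $uv$ is not tight, then (\ref{eq:count}) equals $k-1$ and they add $1$. We have therefore built a $k$-biclique cover with $2|U|+7$ bicliques on $2|U|+8$ vertices.

\medskip
\textbf{Step 4: deleting vertices.} Let $P$ be idle. The $N$ bicliques $C_{P,z}$ lie entirely inside $\widehat P$, and the $N$ bicliques $D_u$ with $u\in P$ have their first sides in $\widehat P$. Deleting all $2N$ vertices of $\widehat P$ leaves each of these $2N$ bicliques with an empty side. Deleting all of $\widehat P$ except one vertex $u^+$ does the same to all of them except $D_u$. In both cases we may discard as many bicliques as we deleted vertices. Apply the first operation to $a$ idle blocks and the second to $b$ others. The resulting cover has one biclique fewer than it has vertices, so the lemma follows from (\ref{eq:lower}).
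\end{proof}

\subsection{Completing the construction}

To satisfy condition (b), we divide the blocks into three classes, and assign each layer to a block in a class that it does not meet.

\begin{thm}\label{thm:N}
Let $k\geq3$, and let $N$ be a power of two with $N>k$ and $N\geq64$. Then $\bp_k(K_n)=n-1$ for all $n\geq2000N^2$.
\end{thm}

\begin{proof}
Let $U=U_0\sqcup U_1\sqcup U_2$, where $U_0$ consists of $16N$ blocks, and $U_1$ and $U_2$ consist of $1024N$ blocks each. Apply Lemma \ref{lem:approx} to each class, with $\ell=1$ for $U_0$ and $\ell=64$ for the other two. For each $i<j$, add $k-2$ copies of the biclique $(U_i,U_j)$, each as a layer of its own. Then condition (a) of Lemma \ref{lem:absorb} holds. Moreover, all pairs between different classes are tight, and so are all pairs inside $U_0$.

Assign the layers to distinct blocks as follows.
\begin{itemize}
\item Blocks of $U_1$ receive the layers inside $U_0$, the layers inside $U_2$, and the copies of $(U_0,U_2)$. There are at most $635N$ of these.
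\item Blocks of $U_2$ receive the layers inside $U_1$ and the copies of $(U_0,U_1)$. There are at most $318N$ of these.
\item Blocks of $U_0$ receive the $k-2$ copies of $(U_1,U_2)$, and $14k$ further blocks of $U_0$ are reserved. This uses at most $15N$ blocks.
\end{itemize}
No layer meets the class of its own block, so (b) holds. Every pair meeting $U_0$ is tight, so (c) holds.

Of the $2064N$ blocks, at most $968N$ are not idle. Fix $970N$ blocks that include all of these. Let $0\leq i\leq1092N$ and $0\leq b<2N$. Among the other $1094N$ blocks we keep $i$ whole, reduce $b$ to a single vertex, and delete the rest. That is, we apply Lemma \ref{lem:absorb} with $a=1094N-i-b$, and obtain
\[
m_0+2Ni+b\in\Sigma_k,\qquad\text{where }m_0=1940N^2+7.
\]
So $\Sigma_k$ contains every integer from $m_0$ to $m_0+2184N^2$, and the latter exceeds $2m_0$. By Fact \ref{fact:sum}, it contains every integer $m\geq m_0$. Since $2000N^2>m_0$, the theorem follows.
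\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $k\geq3$, the least admissible $N$ satisfies $N\leq\max(64,2k)\leq64k/3$, and so $2000N^2<10^6k^2$. The case $k=1$ is the Graham--Pollak theorem. For $k=2$, the three copies of $K_{2,2}$ in $K_4$ show that $3\in\Sigma_2$. The five bicliques
\[
(\{i-1,i+1\},\{i-2,i+2,\infty\}),\qquad i\in\Z/5\Z,
\]
cover every pair in $\Z/5\Z\cup\{\infty\}$ twice, so $5\in\Sigma_2$. By Fact \ref{fact:sum}, $\Sigma_2$ contains every $m\geq8$.
\end{proof}

\begin{remark}
The constants have not been optimized. For $k\geq32$, Theorem \ref{thm:N} already gives the threshold $8000k^2$. In the other direction, a biclique has at most $n^2/4$ edges, so for $n\geq2$ the equality $\bp_k(K_n)=n-1$ forces $n\geq2k$. We do not know whether a threshold linear in $k$ suffices.
\end{remark}

\section[]{A lower bound for complementary clique partitions}\label{sec:cp}

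The graphs used in \cite{DEPW} and \cite{RUW} are blow-ups of a $5$-cycle. In \cite{RUW}, one part carries an arbitrary graph, its two neighbors are independent sets, and the last two parts are cliques. We exchange the roles of the cliques and the independent sets, and make the exceptional part smaller than the others.

\medskip
\textbf{The construction:} Given a graph $G$ on $m\geq0$ vertices and an integer $\ell\geq1$, let $J_\ell(G)$ have five parts $V_0,\dots,V_4$. Parts that are consecutive modulo $5$ are completely joined, and there are no other edges between parts. The part $V_0$ induces $G$, the parts $V_1$ and $V_4$ are cliques of size $\ell$, and $V_2$ and $V_3$ are independent sets of size $\ell$. Reading the parts in the cyclic order $V_0,V_2,V_4,V_1,V_3$ shows that
\begin{equation}\label{eq:complement}
\overline{J_\ell(G)}\cong J_\ell(\overline G).
\end{equation}
We bound $\cp(J_\ell(G))$ by weighting the edges. With weights $\pm1$, this is the counting argument of Pullman and Donald \cite{PD} that is used in \cite{DEPW,RUW}.

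\begin{lem}\label{lem:weights}
If $G$ has $m$ vertices and $e$ edges, then
\[
\cp(J_\ell(G))\geq2\ell^2+2\ell m+\ell-2e.
\]
\end{lem}

\begin{proof}
Give weight $1$ to each edge between parts, weight $-1$ to each edge inside $V_1$ or $V_4$, and weight $-2$ to each edge inside $V_0$. The total weight is $3\ell^2+2\ell m-2\binom\ell2-2e$, which is the claimed bound. It is therefore enough to show that every clique has weight at most $1$.

Since the $5$-cycle has no triangle, every clique lies within two consecutive parts. For integers $a,b\geq0$ we have
\[
ab-\binom a2=\binom{b+1}2-\frac{(a-b)(a-b-1)}2\leq\binom{b+1}2 .
\]
Hence a clique made of $a$ vertices from $V_1$ (or $V_4$) and $b$ vertices from $V_0$ has weight at most
\[
\binom{b+1}2-2\binom b2=\frac{b(3-b)}2\leq1.
\]
A clique in $V_1\cup V_2$ or $V_3\cup V_4$ has $b\leq1$ vertices in the independent part, so its weight is at most $\binom{b+1}2\leq1$. A clique in $V_2\cup V_3$ has at most one edge.
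\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cp}]
Let $n=28s$, $\ell=6s$ and $m=4s$. Let $G$ be a self-complementary graph on $4s$ vertices. By (\ref{eq:complement}), one such graph is $J_s$ applied to the graph with no vertices. Then $J_\ell(G)$ is a self-complementary graph on $n$ vertices. As $2e=\binom m2$, Lemma \ref{lem:weights} gives
\[
\cp(J_\ell(G))\geq72s^2+48s^2+6s-2s(4s-1)=112s^2+8s=\frac{n(n+2)}7 .
\]
A clique partition of a graph restricts to one of any induced subgraph. So adding at most $27$ vertices cannot decrease the clique partition number of a graph or of its complement, and the bound for general $n$ follows.
\end{proof}

\begin{remark}\label{rem:table}
If $V_1,\dots,V_4$ are allowed different sizes $\ell_1,\dots,\ell_4$, the same weights show that the resulting $n$-vertex graph $J$ satisfies
\[
\cp(J)+\cp(\overline J)\geq\binom n2-\Bigg(3\binom m2+2\sum_{i=1}^4\binom{\ell_i}2\Bigg).
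\]
For $n=6,\dots,19$, the least values of the subtracted term are
\[
2,\ 4,\ 6,\ 8,\ 11,\ 15,\ 19,\ 23,\ 27,\ 33,\ 39,\ 45,\ 51,\ 57.
\]
These are exactly the minima found by computer in \cite[Table 1]{RUW}, over all $n$-vertex graphs, for the fractional version of the problem with cliques of size at most four. This suggests that $\frac27$ is the true constant, but we have no proof.
\end{remark}

\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:weighing}}

Write $k=\sum_{j=1}^tk_j2^{t-j}$ with $k_j\in\{0,1\}$. By induction on $t$, we construct a skew-symmetric matrix $W$ such that
\[
W^2=-kI\qquad\text{and}\qquad|W_{uv}|=k_{j(u,v)}\quad\text{for all }u\neq v.
\]
Such a matrix is a weighing matrix of weight $k$. For $t=0$, take $W=(0)$. For $t\geq1$, let $W'$ be the matrix for $t-1$ and $\lfloor k/2\rfloor$, and put
\[
W=W'\otimes H+k_t\,I\otimes K,\qquad
H=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\quad
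K=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
where the second tensor factor is indexed by the last digit. Both summands are skew-symmetric. Since $W'$ has zero diagonal, the summands have disjoint supports, and the entries of $W$ have the required absolute values. Finally, $H^2=2I$, $K^2=-I$ and $HK=-KH$, so $W^2=-(2\lfloor k/2\rfloor+k_t)I=-kI$.

It remains to compute $h$. Let $r_j=\sum_{i>j}k_i2^{t-i}$, so that $r_j<2^{t-j}$. Fix $u\neq v$ and let $j=j(u,v)$. We count the $2h(u,v)$ columns $z$ in which both rows are nonzero. For each $i<j$, there are $2^{t-i}$ strings $z$ that first differ from $u$ in position $i$, and they have $|W_{uz}|=|W_{vz}|=k_i$. Every other $z$ shares its first $j$ digits with exactly one of $u$ and $v$. Those that share them with $u$ all have $|W_{vz}|=k_j$, and exactly $r_j$ of them have $W_{uz}\neq0$. The same holds with $u$ and $v$ exchanged. Thus $h(u,v)=h_j$, where
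\[
2h_j=\sum_{i<j}k_i2^{t-i}+2k_jr_j .
\]
For $j<t$, it follows that
\[
2(h_{j+1}-h_j)=k_j(2^{t-j}-2r_j)+2k_{j+1}r_{j+1}.
\]
This is nonnegative if $k_j=0$. If $k_j=1$ and $k_{j+1}=0$, it is positive, because $r_j=r_{j+1}<2^{t-j-1}$. If $k_j=k_{j+1}=1$, it is zero, because $r_j=2^{t-j-1}+r_{j+1}$. Hence $h_1\leq\dots\leq h_t$. \qed

\end{document}
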